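# A short proof of Miller's quadratic approximation to the Sendov radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Miller's second-order expansion of the Sendov radius near the unit circle. One formula gives both the upper bound and its sharpness. The remainder is cubic in every degree, which improves Miller's exponent $5/2$ in degrees 4 and 6.

## 1. Introduction

For $0\le\beta\le1$, consider the polynomials of degree $N$ that vanish at $\beta$ and have all their zeros in the closed unit disk. The *Sendov radius* $r_N(\beta)$ is the supremum, over these polynomials, of the distance from $\beta$ to the nearest critical point.

Fix $n\ge3$ and put
$$N=n+1,\qquad \theta_1=\frac{2\pi\lfloor N/3\rfloor}{N},\qquad \theta_2=\theta_1+\frac{2\pi}N,\qquad u_\nu=\cos\theta_\nu\quad(\nu=1,2).$$
Miller's constants are
$$D_1=\frac{-2u_1u_2-1}{2(1-u_1)(1-u_2)},\qquad D_2=\frac{-1}{2(1-u_1)(1-u_2)},$$
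$$\begin{aligned}
D_3&=(-1-4D_1-3D_1^2+2D_2^2)/2,\\
D_4&=(3D_1-4D_2+3D_1^2-2D_1D_2-6D_2^2)/2,\\
D_5&=(2+4D_1+5D_2+2D_1^2+4D_1D_2+3D_2^2)/2,\\
D_6&=(2D_2+2D_1D_2+3D_2^2)/2,\\
D&=D_3n+D_4+D_5/n+D_6/n^2.
\end{aligned}$$
Let $\Delta=7/225$ if $n=5$, and $\Delta=0$ otherwise.

**Theorem.** *For every $n\ge3$, as $\beta\uparrow1$,*
$$r_{n+1}(\beta)=1+(D_1+D_2/n)(1-\beta)+(D+\Delta)(1-\beta)^2+O\big((1-\beta)^3\big).$$

### Previous results

Rubinstein [9] proved that $r_N(1)=1$. Miller [5] and Vâjâitu and Zaharescu [11] found linear upper bounds near $\beta=1$. Miller [7, Theorem 1] then proved the expansion above, with the weaker remainder $O((1-\beta)^{5/2})$ for $n=3,5$. His 23-page paper, which takes its a priori estimates from [6], contains the only earlier proof I know.

Sendov's conjecture $r_N(\beta)\le1$ was proved in 2026 by Mazur [4]; see also Tao [10]. Borrego-Morell [1] has since proved $r_N(\beta)\le1-c\beta(1-\beta)$ for an absolute constant $c>0$, as conjectured in [8]. These results do not give the expansion. In fact [1] depends on it, through [8, Theorem 6].

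### What is new

We work with logarithms of moduli and collect the losses in the relevant constraints into one nonnegative *slack*. This gives the following simplifications. Numbered references are to the arXiv version of [7].

- **One formula gives both bounds.** The upper bound comes from discarding the slack. For sharpness, the implicit function theorem supplies polynomials with zero slack. This replaces the two explicit second-order constructions and the root-correction lemma of [7] (Sections 4 and 5, Lemma 12).
- **The second-order terms are a single real quadratic form.** It is evaluated once, after averaging, in place of the root-by-root computation of Proposition 10. The reality of this form gives the cubic remainder for $n=3,5$.
- **The auxiliary inequalities are short and exact.** No numerical tables or monotonicity arguments in residue classes are needed (Lemmas 8 and 11). A sum of squares replaces the cubic discriminants of Lemma 14.

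Several ideas are Miller's [7]: the weights of Section 2, the use of near-equality at first order, the coefficient relations behind (12), and the shapes of the extremal configurations. Everything needed about them is proved here, as are the a priori estimates. The latter use the classical logarithmic-derivative argument for a zero on the circle (see [2]).

Besides the implicit function theorem, we quote only Newton's inequality [3, §4.3], in this weak form: the elementary symmetric functions of any real numbers satisfy $e_2e_4\le e_3^2$.

Implied constants depend only on $n$ and on any implied constants in the hypotheses. Angles are taken modulo $2\pi$.

## 2. A positive functional

Call $\pm\theta_1,\pm\theta_2$ the *nodes*. We have
$$\frac{2\pi}3-\frac{4\pi}{3N}\le\theta_1\le\frac{2\pi}3,\qquad \frac{2\pi}3+\frac{2\pi}{3N}\le\theta_2\le\pi,$$
with $\theta_2=\pi$ only for $n=3,5$. In particular $\theta_1+\theta_2>\pi$, so $u_1+u_2<0$. Define the positive numbers
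$$b=-D_2,\qquad a=1+D_1+D_2=-2b(u_1+u_2),$$
$$m=na+(n-1)b,\qquad \mu=m/n=1+D_1+D_2/n.$$

Let $f_k(\theta)=1-\cos k\theta$. Then
$$af_1+bf_2=1-2b(\cos\theta-u_1)(\cos\theta-u_2).\tag{1}$$
This equals $1$ at the nodes and is less than $1$ at all other multiples of $2\pi/N$. With $v=1+2\cos\theta$ we also have
$$f_2=(1+v)f_1,\qquad f_3=v^2f_1,\qquad f_4=(1+v)(1-v)^2f_1.\tag{2}$$
In particular, the matrix $F=(f_k(\theta_\nu))_{\nu,k=1,2}$ is invertible.

On $[2\pi/3,\pi]$ the function $v$ is convex and goes from $0$ to $-1$. Hence $v(\theta_2)\le-2/N<-1/n<0\le v(\theta_1)$. So there is an average $\langle\cdot\rangle$ over the nodes, with positive weights that are equal at $\theta_\nu$ and $-\theta_\nu$, such that $\langle v\rangle=-1/n$. Put
$$Lg=n\langle g/f_1\rangle,\qquad M_k=Lf_k\ge0.$$
By (1) and (2),
$$M_1=n,\qquad M_2=n-1,\qquad L1=m.\tag{3}$$
Finally, set $\kappa=0$ for $n=3$, and
$$\kappa=1-\frac{2M_3}{n-2}+\frac{M_4}{n-3}\qquad(n\ge4).$$

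**Lemma 1.** *We have $\kappa\ge0$. For $n=5$ we have $b=1/6$ and $\kappa=7/3$.*

*Proof.* Let $n\ge4$. If $3\mid N$, then $-1\le v\le0$ at the nodes. So $M_3=n\langle v^2\rangle\le-n\langle v\rangle=1$, and $\kappa\ge0$.

If $N=7$, then $f_4=f_3$ and $|v|\le1$ at the nodes. So $\kappa=1-\langle v^2\rangle\ge0$.

In all other cases $\theta_1,\theta_2\in[2\pi/5,4\pi/5]$. This is immediate for $N=5,8$, and for $N\ge10$ it follows from $|\theta_\nu-2\pi/3|\le4\pi/(3N)$. On that interval $1+v-v^2\ge0$ and $v<2$. Since $n-2=n\langle1+2v\rangle$, (2) gives
$$(n-2)\kappa\ge n-2-2M_3+M_4=n\big\langle(2-v)(1+v-v^2)\big\rangle\ge0.$$

For $n=5$ we have $u_1=-1/2$ and $u_2=-1$, so $b=1/6$. The function $v$ takes the values $0,-1$ with weights $4/5,1/5$. Thus $M_3=1$, $M_4=4$ and $\kappa=7/3$. ∎

## 3. The main formula

Put $\tau=-\log\beta$, assumed small, and dilate the plane by $1/\beta$. We then consider polynomials $P$ with
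$$P(1)=0,\qquad P'(z)=\prod_{j=1}^n(z-\zeta_j)=z^n+\sum_{k=1}^nA_kz^{n-k}.$$
Write
$$\zeta_j=x_j+iy_j,\qquad c_k=\frac{A_k}{N-k},\qquad \sigma=\min_j\log|1-\zeta_j|.$$
Call $P$ *admissible* if its zeros lie in $|z|\le e^\tau$ and $\sigma\ge0$. Since $(z^N-1)/N$ is admissible, the condition $\sigma\ge0$ does not affect the supremum, and
$$\log r_N(\beta)=-\tau+\sup\{\sigma:P\text{ admissible}\}.\tag{4}$$

The equation $P(z)=0$ reads $z^N=1+Nh(z)$, where $h(z)=\sum_kc_k(1-z^{N-k})$. Whenever $c=(c_1,\dots,c_n)$ is small, the zeros of $P$ are therefore $e^{i\theta+\xi(\theta)}$, one for each multiple $\theta$ of $2\pi/N$. Here $\xi(\theta)$ is analytic in $c$ and vanishes at $c=0$.

Expanding $N\xi=\log\big(1+Nh(e^{i\theta+\xi})\big)$ gives $\xi=h+h\,(zh'-Nh/2)+O(|c|^3)$, evaluated at $z=e^{i\theta}$. With $w=e^{-i\theta}$, this says
$$\xi=H-HK+O(|c|^3),\tag{5}$$
where
$$H=\sum_kc_k(1-w^k),\qquad K=\frac12\sum_kc_k\big(N+(N-2k)w^k\big).$$
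In particular, the logarithmic modulus $\ell=\operatorname{Re}\xi$ of the zero satisfies
$$\ell(\theta)=\sum_k\big(f_k(\theta)\operatorname{Re}c_k-\sin k\theta\,\operatorname{Im}c_k\big)+O(|c|^2).\tag{6}$$

**Lemma 2.** *If $P$ is admissible, then $x_j=O(\tau)$, $y_j=O(\tau^{1/2})$ and $c=O(\tau)$. Moreover,*
$$A_k=O(\tau^{k/2}),\qquad \operatorname{Re}A_k=O(\tau^{\lceil k/2\rceil}),\qquad \operatorname{Im}A_2=O(\tau^{3/2}).$$

*Proof.* Let $z_1,\dots,z_n$ be the zeros of $P$ other than $1$. Since $\prod|1-z_k|=N|P'(1)|\ge1$ and each factor is at most $3$, each factor is at least $3^{-n}$.

Put $\eta_j=1-1/(1-\zeta_j)$. Then $|1-\eta_j|\le1$, that is, $|\eta_j|^2\le2\operatorname{Re}\eta_j$. Taking real parts in
$$\sum_j\frac1{1-\zeta_j}=\frac{P''(1)}{P'(1)}=\sum_k\frac2{1-z_k}$$
gives
$$\sum_j\operatorname{Re}\eta_j=\sum_k\frac{|z_k|^2-1}{|1-z_k|^2}\le n9^n(e^{2\tau}-1).$$
So $\operatorname{Re}\eta_j$ and $|\eta_j|^2$ are $O(\tau)$. As $\zeta_j=-\eta_j+O(|\eta_j|^2)$, the bounds on $x_j,y_j$ follow. Expanding $\prod(z-x_j-iy_j)$ gives the bounds on $A_k$.

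It remains to bound $\operatorname{Im}c_1$. By (6), $\ell(\pm\theta_1)=\mp\sin\theta_1\operatorname{Im}c_1+O(\tau)$. Both values are at most $\tau$, so $\operatorname{Im}c_1=O(\tau)$. ∎

Define the *slack* of an admissible polynomial by
$$S=\sum_j\big(\log|1-\zeta_j|-\sigma\big)+L(\tau-\ell).$$
It is a sum of nonnegative terms, and by its definition
$$n\sigma+S=m\tau+\operatorname{Re}\big(\log P'(1)-L\xi\big).$$
Now $P'(1)=1+\sum A_k$, and $L(1-w^k)=M_k$ by the symmetry of $L$. Insert (5). The terms linear in $A_1$ and $A_2$ cancel by (3), leaving
$$n\sigma+S=m\tau+\sum_{k=3}^n\Big(1-\frac{M_k}{N-k}\Big)\operatorname{Re}A_k+\operatorname{Re}Q(c)+O(\tau^3),\tag{7}$$
where
$$Q(c)=L(HK)-\tfrac12\Big(\sum_kA_k\Big)^2.$$
The quadratic form $Q$ has real coefficients, because every $L(w^k)$ is real. By Lemma 2, (7) implies
$$n\sigma+S=m\tau+O(\tau^2).\tag{8}$$

Let $e_k$ be the $k$th elementary symmetric function of $y_1,\dots,y_n$, with $e_4=0$ when $n=3$. Define
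$$G=Q(a,b,0,\dots,0)+(n-1)(n-2-M_3)\mu b.$$

**Proposition 3.** *Let $P$ be admissible with $S=O(\tau^2)$. Then*
$$\boxed{\,n\sigma+S=m\tau+G\tau^2-\kappa e_4+O(\tau^3).\,}\tag{9}$$
*Also $e_1=O(\tau^{3/2})$ and $e_2=-(n-1)b\tau+O(\tau^2)$. If $n\ne3,5$, then $e_3=O(\tau^2)$.*

*Proof.* Each term of $S$ is $O(\tau^2)$, and $\sigma=\mu\tau+O(\tau^2)$ by (8). Thus $\ell=\tau+O(\tau^2)$ at every node, and $\log|1-\zeta_j|=\mu\tau+O(\tau^2)$ for every $j$.

*The zeros.* Take the even and odd parts of (6) at the nodes and use Lemma 2. By (1) and the invertibility of $F$, the even part gives
$$\operatorname{Re}c=\tau(a,b,0,\dots,0)+O(\tau^2).\tag{10}$$
The odd part gives
$$\sum_{k=1}^3\sin k\theta_\nu\,\operatorname{Im}c_k=O(\tau^2)\qquad(\nu=1,2).\tag{11}$$
Since $\sin\theta_1\ne0$, Lemma 2 and (11) show that $\operatorname{Im}c=O(\tau^{3/2})$. The claims about $e_1=-\operatorname{Im}A_1$ and $e_2=-\operatorname{Re}A_2+O(\tau^2)$ follow. Also
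$$\operatorname{Re}Q(c)=Q(\operatorname{Re}c)-Q(\operatorname{Im}c)=\tau^2Q(a,b,0,\dots,0)+O(\tau^3).$$

*The critical points.* Expanding $\log|1-\zeta_j|$ gives $x_j=y_j^2/2-\mu\tau+O(\tau^2)$. Hence
$$g_k:=\sum_jx_j\frac{\partial e_k}{\partial y_j}=\frac{e_1e_k-(k+1)e_{k+1}}2-(n-k+1)\mu\tau e_{k-1}+O(\tau^{(k+3)/2}).$$
Expanding $\prod(z-x_j-iy_j)$ shows that $\operatorname{Im}A_2=g_2$ and $\operatorname{Re}A_3=g_3+O(\tau^3)$. It also gives the two right-hand formulas below. With our estimates for $e_1$ and $e_2$, we obtain
$$\begin{aligned}
\operatorname{Im}A_2&=-\tfrac32e_3+O(\tau^{5/2}),& \operatorname{Im}A_3&=e_3+O(\tau^{5/2}),\\
\operatorname{Re}A_3&=-2e_4+(n-1)(n-2)\mu b\tau^2+O(\tau^3),\quad& \operatorname{Re}A_4&=e_4+O(\tau^3).
\end{aligned}\tag{12}$$
Here $A_4=0$ if $n=3$. Since $\operatorname{Re}A_k=O(\tau^3)$ for $k\ge5$, substitution in (7) proves (9).

If $n\ne3,5$, then $\sin\theta_2\ne0$ as well. Divide (11) by $\sin\theta_\nu$ and subtract the two equations, to get $\operatorname{Im}c_2+2(u_1+u_2)\operatorname{Im}c_3=O(\tau^2)$. By (12),
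$$\Big(-\frac3{2(n-1)}+\frac{2(u_1+u_2)}{n-2}\Big)e_3=O(\tau^2).$$
The coefficient is negative, so $e_3=O(\tau^2)$. ∎

## 4. The two bounds

We now deduce from (9) that
$$\sup\{\sigma:P\text{ admissible}\}=\mu\tau+(G/n+\Delta)\tau^2+O(\tau^3).\tag{13}$$
Put $\delta=1/15$ if $n=5$, and $\delta=0$ otherwise. By Lemma 1, $\kappa\delta=n\Delta$.

### The upper bound

We may assume that $\sigma\ge\mu\tau+(G/n+\Delta)\tau^2$. Then $S=O(\tau^2)$ by (8), and Proposition 3 applies. As $S\ge0$ and $\kappa\ge0$, it suffices to prove
$$e_4\ge-\delta\tau^2-O(\tau^3).$$

For $n=3$ this is trivial. For $n\ne3,5$, Newton's inequality and $e_2<0$ give $e_4\ge e_3^2/e_2=O(\tau^3)$.

For $n=5$, let
$$W=\sum(y_i-y_j)^2(y_k-y_l)^2\ge0,$$
summed over quadruples of distinct indices. As a symmetric quartic form, $W=\lambda e_4+\lambda'e_2^2+e_1R$ for some constants $\lambda,\lambda'$ and a cubic form $R$. Evaluating at $(1,-1,0,0,0)$ shows that $\lambda'>0$. At $(4,-1,-1,-1,-1)$ we have $W=e_1=0$, $e_2=-10$ and $e_4=-15$, so $\lambda'=3\lambda/20$. Since $e_1R=O(\tau^3)$ and $e_2=-\frac23\tau+O(\tau^2)$, we conclude that
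$$e_4\ge-\tfrac3{20}e_2^2-O(\tau^3)=-\tfrac1{15}\tau^2-O(\tau^3).$$

### Sharpness

By (9), it suffices to find admissible polynomials with $S=0$ and $e_4=-\delta\tau^2+O(\tau^3)$.

Take $Y\in\mathbb R^n$ proportional to $(4,-1,-1,-1,-1)$ if $n=5$, and to $(1,-1,0,\dots,0)$ otherwise. Scale it so that $\sum Y_j^2=2(n-1)b$. Then
$$e_1(Y)=0,\qquad e_2(Y)=-(n-1)b,\qquad e_4(Y)=-\delta.$$
Write $\tau=\varepsilon^2$. For real parameters $p,q,r$ in a bounded set, define $P$ by $P(1)=0$ and the critical points
$$\zeta_j=1-\exp\big(\varepsilon^2p-i\varepsilon qY_j-i\varepsilon^3r\big).$$
All the numbers $\log|1-\zeta_j|$ equal $\varepsilon^2p$. Up to $O(\varepsilon^3)$, we have $A_1=\varepsilon^2(np-(n-1)bq^2)$, $A_2=\varepsilon^2(n-1)bq^2$, and $A_k=0$ for $k\ge3$. So $\varepsilon^{-2}\ell(\theta)$ is real-analytic in $(\varepsilon,p,q,r)$ near $\varepsilon=0$, and (6) gives
$$\varepsilon^{-2}\ell=\Big(p-\frac{n-1}nbq^2\Big)f_1+bq^2f_2+O(\varepsilon).\tag{14}$$

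At $(\varepsilon,p,q)=(0,\mu,1)$ the right side is $af_1+bf_2$. Thus the two equations
$$\varepsilon^{-2}\ell(\theta_1)=1,\qquad \varepsilon^{-2}\ell(\theta_2)=1\tag{15}$$
hold there, for every $r$. Their Jacobian in $(p,q)$ is invertible, because $F$ is invertible and $b>0$.

If $n\ne5$, set $r=0$ and solve (15) for $p,q$ by the implicit function theorem. The polynomial is real, so $\ell$ is even in $\theta$.

If $n=5$, the nodes $\pm\theta_2=\pm\pi$ coincide, and we add to (15) the single equation
$$\varepsilon^{-3}\big(\ell(\theta_1)-\ell(-\theta_1)\big)=0.$$
Its left side is analytic, because the leading term of (14) is even in $\theta$. Modulo $\varepsilon^4$, the parameter $r$ enters $c$ only through a term $-i\varepsilon^3r$ in $c_1$. By (6), the left side at $\varepsilon=0$ is therefore $2r\sin\theta_1$ plus a function of $p,q$. Choose $r_0$ so that it vanishes at $(p,q,r)=(\mu,1,r_0)$. The Jacobian of the three equations there is block triangular and invertible, so the implicit function theorem applies again.

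In both cases, for every small $\varepsilon>0$ we obtain a polynomial with $\ell=\tau$ at all nodes, and $(p,q)\to(\mu,1)$ as $\varepsilon\to0$. By (1) and (14), $\ell<\tau$ at all other multiples of $2\pi/N$. Since $p>0$, the polynomial is admissible, and $S=0$.

Finally, $y_j=\varepsilon qY_j+O(\varepsilon^3)$. The formula for $e_2$ in Proposition 3 forces $q^2=1+O(\tau)$. Hence $e_4=-\delta\tau^2+O(\tau^3)$, and (13) is proved.

## 5. Identifying the constant

Let $t=1-\beta$, so that $\tau=t+t^2/2+O(t^3)$. By (4) and (13),
$$r_N(\beta)=1+(\mu-1)t+\Big(\frac Gn+\frac{\mu(\mu-1)}2+\Delta\Big)t^2+O(t^3).$$
Since $\mu-1=D_1+D_2/n$, it remains only to check that $G+n\mu(\mu-1)/2=nD$.

Put $s=a+b$. At $c=(a,b,0,\dots,0)$,
$$H=s-aw-bw^2,\qquad 2K=(n+1)s+(n-1)aw+(n-3)bw^2.$$
By (1), $\operatorname{Re}H=1$ at the nodes, so $\operatorname{Re}(HK)=2\operatorname{Re}K-\operatorname{Re}(H\overline K)$ there. Both terms are cosine polynomials of degree at most two:
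$$2\operatorname{Re}K=2m-(n-1)af_1-(n-3)bf_2,$$
$$\operatorname{Re}(H\overline K)=a\big(s+(n-2)b\big)f_1+2sbf_2.$$
Using (3) and $\sum A_k=m$, we get
$$Q(a,b,0,\dots,0)=\tfrac32m^2-(n-1)(ns-3b)-na\big(s+(n-2)b\big)-2(n-1)sb.$$

To find $M_3$, multiply (1) by $2f_1$. At the nodes this gives $2f_1=a(4f_1-f_2)+b(f_1+2f_2-f_3)$. Applying $L$ and rearranging,
$$(n-2-M_3)b=2n+(n+1)b-(3n+1)s.$$

Now substitute $a=s-b$, $m=ns-b$ and $\mu=s-b/n$. The table lists the terms of $G+n\mu(\mu-1)/2$ and their coefficients in powers of $n$.

| Term | $n^2$ | $n$ | $1$ | $1/n$ |
|---|---|---|---|---|
| $\frac32m^2$ | $\frac32s^2$ | $-3sb$ | $\frac32b^2$ | $0$ |
| $-(n-1)(ns-3b)$ | $-s$ | $s+3b$ | $-3b$ | $0$ |
| $-na(s+(n-2)b)-2(n-1)sb$ | $b^2-sb$ | $-s^2+sb-2b^2$ | $2sb$ | $0$ |
| $(n-1)\mu(2n+(n+1)b-(3n+1)s)$ | $2s+sb-3s^2$ | $2s^2+3sb-b^2-2s-2b$ | $s^2-3sb+2b$ | $b^2-sb$ |
| $n\mu(\mu-1)/2$ | $0$ | $\frac12(s^2-s)$ | $\frac12b-sb$ | $\frac12b^2$ |
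| **Sum** | $s-\frac32s^2+b^2$ | $\frac32(s^2-s)+b+sb-3b^2$ | $s^2-2sb-\frac12b+\frac32b^2$ | $\frac32b^2-sb$ |

With $s=1+D_1$ and $b=-D_2$, the four sums are $D_3,D_4,D_5,D_6$. The total is $nD$, and the Theorem is proved. ∎

## References

1. J. A. Borrego-Morell, *A positive answer to Miller's quadratic refinement of Sendov's conjecture*, arXiv:2612.11434 (2026).
2. A. W. Goodman, Q. I. Rahman and J. S. Ratti, *On the zeros of a polynomial and its derivative*, Proc. Amer. Math. Soc. 21 (1969), 273–274.
3. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
4. L. Mazur, *A computer-assisted proof of Sendov's conjecture*, preprint, 5 August 2026.
5. M. J. Miller, *On Sendov's conjecture for roots near the unit circle*, J. Math. Anal. Appl. 175 (1993), 632–639.
6. M. J. Miller, *Some maximal polynomials must be nonreal*, J. Math. Anal. Appl. 214 (1997), 283–291.
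7. M. J. Miller, *A quadratic approximation to the Sendov radius near the unit circle*, Trans. Amer. Math. Soc. 357 (2005), 851–873; arXiv:math/0310004.
8. M. J. Miller, *Seeking a quadratic refinement of Sendov's conjecture*, arXiv:2506.12951 (2025).
9. Z. Rubinstein, *On a problem of Ilyeff*, Pacific J. Math. 26 (1968), 159–161.
10. T. Tao, *A digestion of the proof of Sendov's conjecture*, What's New, 12 August 2026.
11. V. Vâjâitu and A. Zaharescu, *Ilyeff's conjecture on a corona*, Bull. London Math. Soc. 25 (1993), 49–54.
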